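\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\p{\partial}
\def\eps{\varepsilon}
\def\mr{\mathbb R}
\def\mcs{\mathcal S}
\def\mcl{\mathcal L}
\def\mcr{\mathcal R}
\def\mce{\mathcal E}
\def\mcd{\mathcal D}
\def\mcg{\mathcal G}
\def\mcb{\mathcal B}
\def\lan{\langle}
\def\ran{\rangle}
\def\vol{\operatorname{vol}}
\def\div{\operatorname{div}}

\begin{document}
\title[Negative eigenvalues on negatively curved covers]{The Weyl Law for Negative Eigenvalues of Schr\"odinger Operators on Negatively Curved Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic number of eigenvalues which a slowly decaying potential creates below the spectrum of the Laplacian, or of a periodic Schr\"odinger operator, on the universal cover of any closed manifold of negative curvature. It is the product of a constant independent of the potential, the volume of a ball determined by an effective one-dimensional equation, and an anomalous factor, which for power potentials is a power of the energy. The exponent is given by a variance. It vanishes on symmetric spaces, but it is positive for suitable small perturbations of every closed hyperbolic surface.
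\end{abstract}
\maketitle

\section{Introduction}

Let $H_0$ be a Schr\"odinger operator on a complete non-compact manifold whose spectrum begins at zero. A negative potential $V$ which decays slowly enough produces infinitely many negative eigenvalues of $H=H_0+V$. The problem is to find the asymptotic behavior, as $E\downarrow0$, of the number $N_E(H)$ of eigenvalues below $-E$, counted with multiplicity.

In Euclidean space the borderline decay is inverse square, and the borderline asymptotics are due to Kirsch and Simon \cite{KS} and Hassell and Marshall \cite{HM}. For a periodic background on the line the critical coupling involves an effective mass; see Schmidt \cite{Sch}. Sobolev and Solomyak \cite{SS} studied the problem on homogeneous metric trees. For hyperbolic ends, criteria for finiteness were given by Akutagawa and Kumura \cite{AK}; see also \cite{BGG}. The closest earlier work is that of S\'a Barreto and Wang \cite{SW}. On an asymptotically hyperbolic manifold, with $V$ close to $-c\rho^{-\alpha}$ at distance $\rho$, they proved that
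\begin{equation}\label{SW}
\log\log N_E(H)=\alpha^{-1}\log E^{-1}+O(1)
\end{equation}
if $0<\alpha<2$, or if $\alpha=2$ and $c>1/4$. They also treated logarithmic corrections to the critical potential.

These counting results rest on separation of variables near infinity. We consider spaces of variable negative curvature, where neither separation of variables nor Floquet theory is available, and we obtain the asymptotic behavior of $N_E(H)$ itself.

Let $(M,g)$ be a closed connected $C^\infty$ manifold of dimension $n+1\geq2$ and negative sectional curvature. Let $X$ be its universal cover, $\Gamma$ the deck group and $h$ the volume entropy. Fix $o\in X$, and put $\rho=d(o,\cdot)$, $B_t=\{\rho<t\}$ and $S_t=\{\rho=t\}$. For a real $W\in C^\infty(M)$, which may be zero, let
\[
H_0=\Delta_g+W-\lambda_0,\qquad H=H_0+V,
\]
where $\Delta_g\ge0$ and $\lambda_0$ is the bottom of the spectrum of $\Delta_g+W$ on $L^2(X)$. The potential $V$ is real, bounded and tends to zero at infinity, so the negative spectrum of $H$ is discrete.

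In Section \ref{cell} we attach to $(M,g,W)$ two numbers, $\sigma\in(0,1]$ and $\kappa\geq0$. A \emph{profile} is a bounded continuous function $U$ on $\mr$, smooth for large $t$, such that for some $c>0$ and $\alpha\in(0,2]$,
\[
U'(t)\sim-c\alpha t^{-\alpha-1},\qquad U^{(j)}(t)=O(t^{-\alpha-j}),\quad 0\le j\leq3,\qquad t\to\infty .
\]
If $\alpha=2$ we also require that the solutions of $\sigma^2f''+Uf=0$ have arbitrarily large zeros. For small $E>0$, let $f$ be the solution of
\begin{equation}\label{ode}
-\sigma^2f''-Uf=-Ef
\end{equation}
which decays at $+\infty$, and let $L=L(E)$ be its largest zero. Then $L(E)\to\infty$ as $E\to0$. Define a second length $\ell=\ell(E)$ by
\begin{equation}\label{ell}
\log\ell=\lim_{s\downarrow0}\Big(\log s+\frac1{f'(L)^2}\int_{L+s}^\infty\frac{f'(t)^3}{f(t)}\,dt\Big).
\end{equation}
We will see that $\ell\asymp L^{(\alpha+1)/3}$.

\begin{theorem}\label{main}
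There is a constant $\mathfrak c\in(0,\infty)$, depending only on $(M,g,W)$, such that for every profile $U$ and every $V=-U(\rho)+o(\rho^{-\alpha-1})$,
\begin{equation}\label{weyl}
N_E(H)\sim\mathfrak c\;\ell(E)^{h\kappa}\,\vol B_{L(E)}\qquad\text{as }E\downarrow0 .
\end{equation}
\end{theorem}

This applies in each of the regimes of decay in which \cite{SW} finds infinitely many eigenvalues. Put $\mcg_0(t)=t^{-2}$ and $\mcg_j(t)=(t\log t\cdots\log_{(j)}t)^{-2}$, where $\log_{(j)}$ is the $j$-fold logarithm.

\begin{corollary}\label{cor}
Let $V=-U(\rho)+o(\rho^{-\alpha-1})$, with $U$ given for large $t$ as follows.
\begin{enumerate}[1.]
\item If $U=ct^{-\alpha}$, $c>0$ and $0<\alpha<2$, then $L(E)\sim(c/E)^{1/\alpha}$ and, for some $C>0$,
\[
N_E(H)\sim C\,E^{-h\kappa(\alpha+1)/(3\alpha)}\,e^{hL(E)}.
\]
\item If $U=ct^{-2}$ and $c>\sigma^2/4$, let $z$ be the largest zero of the Bessel function $K_{i\mu}$, where $\mu^2=c\sigma^{-2}-1/4$. Then, for some $C>0$,
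\[
N_E(H)\sim C\,E^{-h\kappa/2}\exp\big(h\sigma zE^{-1/2}\big).
\]
\item Let $\alpha=2$ and $U=\sigma^2(\frac14\sum_{j<N}\mcg_j+c_N\mcg_N)$, $N\ge0$. If $c_N\leq1/4$, then $H$ has finitely many negative eigenvalues. If $c_N>1/4$, then \eqref{weyl} holds.
\end{enumerate}
\end{corollary}

The factor $\ell^{h\kappa}$ is not predicted by the effective mass equation \eqref{ode}. It does occur, even for the Laplacian.

\begin{theorem}\label{anom}
If $X$ is a rank one symmetric space and $W=0$, then $\sigma=1$ and $\kappa=0$. On the other hand, on every closed hyperbolic surface $(M,g_0)$ there is $u\in C^\infty(M)$ such that the metric $(1+tu)g_0$, with $W=0$, has $\kappa>0$ for all small $t\neq0$.
\end{theorem}

Our setting meets that of \cite{SW} in hyperbolic space, where \eqref{weyl} removes both logarithms from \eqref{SW} for the potentials above. We do not treat other asymptotically hyperbolic manifolds. The constant $\mathfrak c$ is obtained as a limit, and we do not evaluate it.

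\subsection{The Strategy of the Proofs}
We homogenize $H_0$ with respect to its Martin kernel at the bottom of the spectrum. For $W=0$ this kernel was studied by Ledrappier and Lim \cite{LL}, following Ancona \cite{An} and Gou\"ezel \cite{Go}. The key fact for us is that the associated projection onto gradients is exponentially localized, although $H_0$ has no spectral gap. This yields correctors, as in periodic homogenization \cite{BLP}, and reduces the equation $(H+E)w=0$ for positive $w$ to
\begin{equation}\label{ric}
q'+q^2+\kappa q^3=\sigma^{-2}(E-U).
\end{equation}
Without the cubic term this is the Riccati form of \eqref{ode}, and the solution $f'/f$ blows up at $L$. The cubic term moves the effective blow-up point to
\begin{equation}\label{tau}
\tau=\tau(U,E)=L+\kappa\log\ell .
\end{equation}
A logarithmic correction of the same origin is known for the resistance of random trees \cite{ABL,CHL}.

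The reduction fails at bounded distance from $S_\tau$, and that region decides the constant in \eqref{weyl}. We do not solve the problem there. Instead we show, by transplanting test functions, that two potentials with the same $\tau$ have nearly the same number of eigenvalues. We may therefore replace $V$ by a fixed well translated to infinity, and for such a well the asymptotics follow from the equidistribution of large spheres.

\section{The Green Function of $H_0$}

Let the curvature be at most $-a^2<0$. The letters $C$ and $\beta$ denote large and small positive constants which may change. We identify vector fields with one-forms, write $Q$ for the quadratic form of $H_0$, and write $(y|z)_x$ for the Gromov product on $X\cup\p X$.

For $\xi\in\p X$ let $b_\xi$ be a Busemann function increasing away from $\xi$, let $\nu_\xi=\nabla b_\xi$, and let $\phi_t$ be the flow of $-\nu_\xi$. The following facts are standard. The fields $\nu_\xi$, and $\nabla\rho$ on $\{\rho\ge1\}$, have uniformly bounded derivatives of all orders, and $|\nu_\xi(x)-\nu_{\xi'}(x)|\le Ce^{-a(\xi|\xi')_x}$. For $t\ge0$ we have $|d\phi_t|\leq1$, and $d\phi_t$ contracts $\nu^\perp$ by at least the factor $e^{-at}$. By the chain rule, higher derivatives of $\phi_t$ grow at most polynomially in $t$. The same holds for the flow of $-\nabla\rho$ in $\{\rho\ge1\}$. We often use interpolation on unit balls: an exponentially small field whose derivatives are polynomially bounded has exponentially small derivatives.

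For $x\ne o$ let $\xi(x)$ be the endpoint of the ray from $x$ through $o$. By theorems of Margulis \cite{Ma} and Knieper \cite{Kn}, there are $C_o>0$ and a probability measure $m_\infty$ on $SM=\Gamma\backslash(X\times\p X)$, the latter independent of $o$, such that for $F\in C(SM)$,
\begin{equation}\label{MK}
\operatorname{area}S_t\sim C_oe^{ht},\qquad\frac1{\operatorname{area}S_t}\int_{S_t}F(x,\xi(x))\,dx\longrightarrow\int F\,dm_\infty .
\end{equation}

For a unit speed geodesic $\mathsf c$, let $\Omega_t$ be the open cone of points seen from $\mathsf c(t)$ at an angle less than $\pi/2$ from $\mathsf c'(t)$.

\begin{prop}\label{green}
As $E\downarrow0$ the kernel of $(H_0+E)^{-1}$ increases to a limit $G(x,y)$ which is finite for $x\neq y$, and
\begin{equation}\label{G1}
\int_{r\leq d(x,y)\leq r+1}G(x,y)^2\,dy\leq C,\qquad r\geq1 .
\end{equation}
If $t\geq C$, $x,x'\notin\Omega_0$ and $y,y'\in\Omega_t$, then
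\begin{equation}\label{cross}
\Big|\log\frac{G(x,y)G(x',y')}{G(x,y')G(x',y)}\Big|\leq Ce^{-\beta t}.
\end{equation}
\end{prop}

For $W=0$ such estimates are in \cite{LL}. We prove the proposition in Appendix \ref{AppA}.

Let $\widetilde G=G$ where $d\geq1$, and $\widetilde G=1$ elsewhere. By \eqref{cross} and Harnack's inequality,
\begin{equation}\label{anc}
\widetilde G(x,y)\asymp\widetilde G(x,z)\widetilde G(z,y)\quad\text{if $z$ is at bounded distance from }[x,y].
\end{equation}
Also $k_\xi(x)=\lim_{y\to\xi}G(x,y)/G(o,y)$ exists and is a positive solution of $H_0k_\xi=0$. Put $\mathsf A(x,y)=\nabla_x\log G(x,y)$ and $\mathsf A(x,\xi)=\nabla\log k_\xi(x)$. Apply \eqref{cross} to the geodesic from $x=\mathsf c(-2)$ to $y$, with $x'\in B(x,1)$, and interpolate. This gives, for $y,y'$ at distance at least $3$ from $x$,
\begin{equation}\label{hold}
|\mathsf A(x,y)-\mathsf A(x,y')|\leq Ce^{-\beta(y|y')_x},\qquad|\nabla_x\nabla_y\log G(x,y)|\leq Ce^{-\beta d(x,y)} .
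\end{equation}
In the first bound $y$ and $y'$ may lie in $\p X$.

\begin{lemma}\label{kernel}
Let $k=k_\xi$ and $\Theta(x,y)=G(x,y)/(k(x)k(y))$. Uniformly in $x$, $\xi$ and $r\geq3$,
\[
\int_{r\leq d(x,y)\leq r+1}\Theta\,k(y)^2dy\leq Cr,\qquad\int_{r\leq d(x,y)\leq r+1}|\nabla_x\nabla_y\Theta|\,k(y)^2dy\leq Cre^{-\beta r}.
\]
\end{lemma}
\begin{proof}
Let $z_j$ be the point of $[x,\xi)$ at distance $j=\lfloor(y|\xi)_x\rfloor\le r+1$ from $x$. It is at bounded distance from the three sides of the triangle $x,y,\xi$. So \eqref{anc} and its limit at $\xi$ give $\Theta k(y)^2\asymp\widetilde G(z_j,y)^2$, and $d(z_j,y)=r-j+O(1)$. Summing \eqref{G1} over $j$ proves the first bound. Next,
\[
\Theta^{-1}\nabla_x\nabla_y\Theta=(\mathsf A(x,y)-\mathsf A(x,\xi))\otimes(\mathsf A(y,x)-\mathsf A(y,\xi))+\nabla_x\nabla_y\log G .
\]
This is $O(e^{-\beta r})$ by \eqref{hold}, because $(y|\xi)_x+(x|\xi)_y=d(x,y)$.
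\end{proof}

\section{The Cell Problem}\label{cell}

Let $\mcs_\beta$ be the space of $\Gamma$-equivariant families $F=(F_\xi)_{\xi\in\p X}$ of smooth tensor fields on $X$ such that, for all $j$,
\[
|\nabla^jF_\xi(x)|\leq C_j,\qquad|\nabla^j(F_\xi-F_{\xi'})(x)|\leq C_je^{-\beta(\xi|\xi')_x},
\]
and let $\mcs=\bigcup_{\beta>0}\mcs_\beta$. For membership in $\mcs$ it is enough to check the second bound for $j=0$. Thus $\nu$ and $\nabla\log k$ belong to $\mcs$. Scalar elements of $\mcs$ are continuous functions on $SM$. We drop the index $\xi$ and put
\[
DZ=k^{-2}\div(k^2Z),\qquad\text{so that}\qquad H_0(ke^\Psi)=-(D\nabla\Psi+|\nabla\Psi|^2)\,ke^\Psi .
\]

\begin{prop}\label{cellp}
There is a probability measure $m$ of full support on $SM$, with mean denoted by $\lan\cdot\ran$, such that:
\begin{enumerate}[1.]
\item $\lan DZ\ran=0$ for $Z\in\mcs$. Conversely, if $\beta$ is small, $F\in\mcs_\beta$ and $\lan F\ran=0$, then $F=D\eta$ for some closed $\eta\in\mcs_\beta$.
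\item There is $J\in\mcs$ with $DJ=0$, $J\cdot\nu>0$ and $\lan J\cdot\nu\ran=1$.
\item There are a closed $\omega\in\mcs$ and $\sigma\in(0,1]$ with
\[
D\omega=0,\qquad\lan J\cdot\omega\ran=1,\qquad\lan|\omega|^2\ran=\lan\omega\cdot\nu\ran=\sigma^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first note that
\begin{equation}\label{cheeger}
\text{no bounded vector field $Z$ satisfies }\inf DZ>0 .
\end{equation}
Otherwise integration by parts would give $\|vk\|^2\leq C\|vk\|\,\|k\nabla v\|$ for $v\in C_0^\infty$. Since $\|k\nabla v\|^2=Q(vk)$, the spectrum of $H_0$ would not contain $0$.

\emph{Step 1: a transfer operator.} Fix a small $r_0$. Let $\mathsf p(x,y)$ be a smooth bump function of $d(x,\phi_1y)$, positive exactly where $d(x,\phi_1y)<r_0$, normalized so that $\int\mathsf p(x,y)dx=1$. Call $y$ a successor of $x$ if $\mathsf p(x,y)>0$. Put $\mathsf K_F(x,y)=\mathsf p(x,y)F(y)k(y)^2$ and
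\begin{gather*}
\mcl F(x)=k(x)^{-2}\int\mathsf K_F(x,y)\,dy,\\
Z[F](x)=k(x)^{-2}\int_{S_xX}\int_0^\infty\!\!\int_0^\infty(\mathsf K_F\,\mathsf j)\big(\exp_x(-sv),\exp_x(s'v)\big)\,v\;ds\,ds'\,dv,
\end{gather*}
where $\mathsf j(x,y)$ is the volume density at $y$ in polar coordinates about $x$. By the invariance of the Liouville measure, for $\psi\in C_0^\infty$,
\[
\int Z[F]\cdot\nabla\psi\;k^2=\iint\mathsf K_F(x,y)(\psi(y)-\psi(x))\,dx\,dy .
\]
Therefore
\begin{equation}\label{current}
DZ[F]=\mcl F-F .
\end{equation}
For small $\beta$, both operators preserve $\mcs_\beta$. If $r_0$ is small, the segment from a point to any of its successors makes an acute angle with $\nu$. So $Z[F]\cdot\nu>0$ when $F>0$.

For $F\in C(SM)$ let $[F](x,\xi)$ be the supremum of $e^{\beta(\xi|\xi')_x}|F_\xi(x)-F_{\xi'}(x)|$ over $(\xi|\xi')_x>R_0$. We let $\mcl$ act on the Banach space with norm $\|F\|_\infty+\|[F]\|_\infty$. The increment of $(\xi|\xi')_x$ as $x$ moves is the average of the increments of $b_\xi$ and $b_{\xi'}$. So if $R_0$ is large, passing to a successor increases it by at least $1/4$. Hence $[\mcl F]\leq e^{-\beta/4}\mcl[F]+C\|F\|_\infty$, and
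\[
\|[\mcl^jF]\|_\infty\leq e^{-\beta j/4}\|\mcl^j1\|_\infty\|[F]\|_\infty+C_j\|F\|_\infty .
\]
Since $\mcl$ is smoothing in $x$, it maps the unit ball to a precompact subset of $C(SM)$. By Hennion's theorem \cite{He}, these two facts bound the essential spectral radius by $e^{-\beta/4}\lim\|\mcl^j1\|_\infty^{1/j}$. This is less than the spectral radius $r_\mcl$. For a positive operator with this property, the Krein--Rutman theorem \cite{Nu} gives a nonzero $F_0\geq0$ and a probability measure $m$ with $\mcl F_0=r_\mcl F_0$ and $\mcl^*m=r_\mcl m$.

If a nonnegative eigenfunction vanishes at $(x,\xi)$, it vanishes at all iterated successors of $x$. These contain balls about $\phi_{-j}x$ whose radii tend to infinity, because $\phi_t$ contracts horospheres and the length of each step can be varied. By cocompactness the function vanishes on some $X\times\{\xi'\}$, and then everywhere, because $\Gamma\xi'$ is dense. Thus $F_0>0$, and, subtracting multiples of $F_0$, we see that its eigenspace is a line. Now \eqref{current} and \eqref{cheeger} force $r_\mcl=1$. After normalizing $F_0$, item 2 holds with $J=Z[F_0]$.

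The operator $\mcl-1$ is Fredholm of index zero, so its range is $\{\lan F\ran=0\}$. If $F=\mcl F_1-F_1\in\mcs_\beta$, then $F_1=\mcl F_1-F\in\mcs_\beta$ and $F=DZ[F_1]$. Applying this to $DZ-\lan DZ\ran$ and using \eqref{cheeger}, we get $\lan DZ\ran=0$ for all $Z\in\mcs$. Taking for $Z$ periodizations of compactly supported fields, we find that $k^{-2}$ times the lift of $m$ to $X\times\p X$ has zero derivative in $x$. So the lift has the form
\begin{equation}\label{lift}
k_\xi(x)^2\,dx\,d\mu_\infty(\xi).
\end{equation}
In particular $m$ has full support. (For $W=0$, $\mu_\infty$ is the measure constructed in \cite{LL}.)

\emph{Step 2: the projection onto gradients.} For smooth compactly supported $Z$ put
\[
\Pi Z=-\nabla\int\Theta(\cdot,y)\,DZ(y)\,k(y)^2dy .
\]
Then $\Pi Z$ is closed, $D\Pi Z=DZ$, $\Pi\nabla v=\nabla v$ for $v\in C_0^\infty$, and $\Pi$ is symmetric in $L^2(k^2dx)$. Off the diagonal its kernel is $\nabla_x\nabla_y\Theta\,k(y)^2$. Lemma \ref{kernel} and local elliptic estimates give $\beta_0>0$ such that
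\begin{equation}\label{local}
|\nabla^j\Pi Z(x)|\leq C_j\sup_ye^{-\beta_0d(x,y)}\|Z\|_{C^{j+2}(B(y,1))}.
\end{equation}
So $\Pi$ extends, by cutting off, to fields with bounded derivatives.

It preserves $\mcs_\beta$ for small $\beta$. Indeed, let $R=(\xi|\xi')_x$. Since $(\xi|\xi')_y\geq R-d(x,y)$, \eqref{local} gives $\Pi_\xi(Z_\xi-Z_{\xi'})=O(e^{-\beta R})$ near $x$. In $(\Pi_\xi-\Pi_{\xi'})Z_{\xi'}$, the region $d(x,y)\geq R/2$ contributes $O(e^{-\beta_0R/2})$. In the remaining region $\nabla\log k$ and $\log(k(y)/k(x))$ change by an amount exponentially small in $R$, by \eqref{hold}, and we use the first bound of Lemma \ref{kernel}. The rates in these last two estimates do not depend on $\beta$. Taking $\eta=\Pi Z[F_1]$ completes item 1.

If $\eta\in\mcs$ is closed, its primitive grows at most linearly. Cutting off the primitive and using \eqref{local}, we get $\Pi\eta=\eta$. Moreover $\lan Z'\cdot\Pi Z\ran=\lan\Pi Z'\cdot Z\ran$ for $Z,Z'\in\mcs$. To see this take $\psi\in C_0^\infty(X)$ with $\sum_\gamma\psi\circ\gamma=1$. The left side is
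\[
\sum_\gamma\iint\psi Z'\cdot\Pi\big((\psi\circ\gamma)Z\big)\,k^2\,dx\,d\mu_\infty ,
\]
and we use the symmetry of $\Pi$ and the $\Gamma$-invariance of \eqref{lift}. It follows that $\lan\nu\cdot\Pi J\ran=1$ and $\lan J\cdot\Pi J\ran=\lan|\Pi J|^2\ran\geq1$. Item 3 holds with $\sigma^{-2}=\lan|\Pi J|^2\ran$ and $\omega=\sigma^2\Pi J$.
\end{proof}

We record one consequence:
\begin{equation}\label{uniq}
\text{if }H_0k'_\xi=0,\ k'_\xi>0\text{ and }\nabla\log k'\in\mcs,\text{ then }\nabla\log k'=\nabla\log k .
\end{equation}
Indeed $\zeta=\nabla\log(k'/k)$ satisfies $D\zeta+|\zeta|^2=0$, so $\lan|\zeta|^2\ran=0$.

\subsection{From Horospheres to Spheres}
Let $\hat F$ be a smooth field on $X$ with bounded derivatives and let $F\in\mcs$. We write $\hat F\simeq F$ if $|\hat F(x)-F_{\xi(x)}(x)|\leq Ce^{-\beta\rho(x)}$. Since $(\xi(x)|\xi(y))_y\geq\rho(x)-C$ for $y\in B(x,1)$, interpolation shows that this relation is preserved by differentiation.

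Every $F\in\mcs$ has such a representative. Take a finite partition of unity $\chi_i$ which, for $\rho\geq1$, depends only on the direction from $o$ and is supported in narrow cones. Let $\xi_i$ be opposite to the axis of the $i$-th cone. Then $(\xi_i|\xi(x))_x\ge\rho(x)-C$ on that cone, so $\sum\chi_iF_{\xi_i}\simeq F$. If $\eta$ is closed, write $\eta_{\xi_i}=\nabla s_i$. As $\nabla\chi_i$ decays exponentially, $\nabla\sum\chi_is_i\simeq\eta$. From now on a hat denotes a fixed representative, which is a gradient when the field is closed.

Let $G_o=\int G(\cdot,y)\psi(y)dy$, where $0\le\psi\in C_0^\infty(B_1)$, $\psi\ne0$, and let $\hat D=G_o^{-2}\div(G_o^2\,\cdot)$. Then $\nabla\log G_o\simeq\nabla\log k$ by \eqref{hold}, and $\nabla\rho\simeq\nu$ outside $B_1$. So identities in $\mcs$ carry over to representatives with errors $O(e^{-\beta\rho})$. For instance, the flux of $G_o^2\hat J$ through $S_t$ is comparable to $\int_{S_t}G_o^2$ for large $t$, and its logarithmic derivative is $O(e^{-\beta t})$. Hence
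\begin{equation}\label{mass1}
\int_{S_t}G_o^2\asymp1,\qquad t\geq1 .
\end{equation}
Let $\mathbb E_T$ be the mean with respect to the probability measure proportional to $e^{-\rho/T}G_o^2dx$.

\begin{lemma}\label{var}
Let $\eta\in\mcs$ be closed, with $\lan J\cdot\eta\ran=0$, and let $\nabla\hat\chi\simeq\eta$. Then $\mathbf v(\eta)=\lim_{T\to\infty}T^{-1}\mathbb E_T[\hat\chi^2]$ exists. If it vanishes, then $\eta=\nabla u$ with $u\in\mcs$. If $J'\in\mcs$ and $DJ'=0$, then $\lan J'\cdot\eta\ran=0$, and every $Y\in\mcs$ with $DY=-J'\cdot\eta$ satisfies
\[
2\lan\eta\cdot Y\ran=\lan J'\cdot\nu\ran\,\mathbf v(\eta).
\]
\end{lemma}
\begin{proof}
We begin with Gordin's martingale approximation \cite{Gor}. For each $\xi$ write $\eta=\nabla\chi$. The operators $\mcl$ and $Z[\cdot]$ have finite range. Expanding $\chi(y)=\chi(x)+\int_x^y\eta$, we get
\[
Z[F_0\chi]=\chi J+Y',\qquad Z[F_0\chi^2]=\chi^2J+2\chi Y'+Y'',\qquad Y',Y''\in\mcs .
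\]
By \eqref{current}, $(\mcl-1)(F_0\chi)=J\cdot\eta+DY'$. This has mean zero, so it equals $(\mcl-1)(F_0u)$ for some $u\in\mcs$. Put $\chi_1=\chi-u$ and $\eta_1=\nabla\chi_1$, and let $Y',Y''$ now refer to $\chi_1$. Then $\mcl(F_0\chi_1)=F_0\chi_1$ and $DY'=-J\cdot\eta_1$, so
\[
(2\eta_1\cdot Y'+DY'')(x)=DZ[F_0\chi_1^2](x)=\mcl\big(F_0(\chi_1-\chi_1(x))^2\big)(x)\geq0 .
\]
Let $\mathbf v=2\lan\eta_1\cdot Y'\ran$ be the mean of this function. If $\mathbf v=0$, then $\chi_1$ is constant on the open set of successors of each point, so $\eta=\nabla u$.

For fields $Z$ of polynomial growth,
\begin{equation}\label{parts}
\mathbb E_T[\hat DZ]=T^{-1}\mathbb E_T[Z\cdot\nabla\rho].
\end{equation}
By \eqref{mass1}, exponentially decaying functions have mean $O(1/T)$. So Proposition \ref{cellp} gives $\mathbb E_T[\hat F]=\lan F\ran+O(1/T)$. Put $\hat\chi_1=\hat\chi-\hat u$ and take $Z=\hat\chi_1^2\hat J+2\hat\chi_1\hat Y'$ in \eqref{parts}. As $\hat u$ is bounded, we obtain
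\[
\mathbb E_T[\hat\chi^2\hat J\cdot\nabla\rho]=T\mathbf v+O(1+\mathbb E_T|\hat\chi|).
\]
Since $J\cdot\nu>0$, it follows that $\mathbb E_T[\hat\chi^2]=O(T)$ and $\mathbb E_T|\hat\chi|=O(T^{1/2})$. Any $F\in\mcs$ can be written as $\lan F\ran J\cdot\nu+DZ$ with $Z\in\mcs$. Applying \eqref{parts} to $\hat\chi^2\hat Z$ gives
\[
\mathbb E_T[\hat\chi^2\hat F]=T\mathbf v\lan F\ran+O(T^{1/2}).
\]
The case $F=1$ shows that $\mathbf v(\eta)=\mathbf v$. The last two assertions follow from \eqref{parts} applied to $\hat\chi\hat J'$ and to $\hat\chi^2\hat J'+2\hat\chi\hat Y$, as $T\to\infty$.
\end{proof}

Taking $J'=\eta$ shows that every closed element of $\mcs$ annihilated by $D$ is a multiple of $\omega$. We define
\begin{equation}\label{kappa}
\kappa=\mathbf v(\omega-\nu).
\end{equation}
So $\kappa$ is the variance, per unit length, of the difference between the distance and the harmonic coordinate whose gradient is $\omega$. By the last formula of Lemma \ref{var} it does not depend on $o$.

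\section{The Model Equation}

Put $\mcr[q]=q'+q^2+\kappa q^3$. Let $q\in C^\infty(\mr)$ vanish for $t\leq t_-$, where $t_-\geq2$. We call $q$ \emph{admissible}, with scale $\eps(t)$ and constant $K$, if for $t\geq t_-$,
\begin{equation}\label{adm}
1/t\leq\eps\leq1,\qquad|(1/\eps)'|\leq K,\qquad|q^{(j)}|\leq K\eps^{j+1},\quad0\leq j\leq4 .
\end{equation}
Note that $\eps(s)\leq(1+K|s-t|)\eps(t)$. Functions of $t$ are evaluated at $\rho$ when they are regarded as functions on $X$.

\begin{prop}\label{wkb}
To each admissible $q$ one can associate a smooth function $w=G_oe^\Psi$ such that, for $\rho\geq t_-$,
\[
H_0w=\big(-\sigma^2\mcr[q]+O(\eps^4)\big)w,\qquad\nabla\Psi=q\hat\omega+O(\eps^2).
\]
The implied constants depend on $q$ only through $K$. The restriction of $w$ to $B_t$ depends only on the restriction of $q$ to $(-\infty,t)$.
\end{prop}
\begin{proof}
For closed $\eta\in\mcs$ put $\eta^\perp=\eta-(\eta\cdot\nu)\nu$ and
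\[
\eta^{[j]}=\int_0^\infty t^{j-1}\phi_t^*\eta^\perp\,dt,\qquad j=1,2 .
\]
The form $\phi_t^*\eta^\perp$ decays exponentially in $t$, with all its derivatives. Replacing $\xi$ by $\xi'$ changes it by at most $Ce^{Ct-\beta(\xi|\xi')_x}$. Hence $\eta^{[j]}\in\mcs$.

For $p$ vanishing on $(-\infty,2]$ let $I[p,\eta](x)=\int_{[o,x]}p(\rho)\hat\eta$. Let $\hat\phi_t$ be the flow of $-\nabla\rho$, and $\hat\eta^\perp$ the part of $\hat\eta$ orthogonal to $\nabla\rho$. Since $d(p\hat\eta)=p'd\rho\wedge\hat\eta$, Cartan's formula gives
\[
\nabla I[p,\eta]=p\hat\eta-\int_0^{\rho-1}p'(\rho-t)\,\hat\phi_t^*\hat\eta^\perp\,dt .
\]
The form $\hat\phi_t^*\hat\eta^\perp$ also decays exponentially with its derivatives, and at $x$ it differs from $\phi_t^*\eta^\perp_{\xi(x)}$ by at most $Ce^{Ct-\beta\rho}$. Let $p$ be one of $q,q',q^2,q'',qq',q^3$. Taylor's formula, \eqref{adm} and $e^{-\beta\rho}=O(\eps^4)$ give
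\[
\nabla I[p,\eta]=p\hat\eta-p'\hat\eta^{[1]}+p''\hat\eta^{[2]}+O(\eps^4),
\]
where the first derivatives of the error are $O(\eps^4)$ too.

For closed $\eta_1,\dots,\eta_5\in\mcs$, to be chosen independently of $q$, let
\[
\Psi=I[q,\omega]+I[q',\eta_1]+I[q^2,\eta_2]+I[q'',\eta_3]+I[qq',\eta_4]+I[q^3,\eta_5].
\]
Then $\nabla\Psi=q\hat\omega+q'\hat Y_1+q^2\hat Y_2+q''\hat Y_3+qq'\hat Y_4+q^3\hat Y_5+O(\eps^4)$, where
\[
Y_1=\eta_1-\omega^{[1]},\quad Y_2=\eta_2,\quad Y_3=\eta_3-\eta_1^{[1]}+\omega^{[2]},\quad Y_4=\eta_4-2\eta_2^{[1]},\quad Y_5=\eta_5 .
\]
Omitting hats, $-w^{-1}H_0w=\hat D\nabla\Psi+|\nabla\Psi|^2$ equals
\begin{multline*}
q'(\omega\cdot\nu+DY_1)+q^2(|\omega|^2+DY_2)+q''(Y_1\cdot\nu+DY_3)\\
+qq'(2Y_2\cdot\nu+2\omega\cdot Y_1+DY_4)+q^3(2\omega\cdot Y_2+DY_5)+O(\eps^4).
\end{multline*}
By Proposition \ref{cellp} we can choose $\eta_1,\eta_2$ so that the first two brackets equal $\sigma^2$. Adding multiples of $\omega$ to $\eta_1$ and then to $\eta_2$, we arrange that
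\[
\lan Y_1\cdot\nu\ran=0,\qquad\lan Y_2\cdot\nu+\omega\cdot Y_1\ran=0 .
\]
We choose $\eta_3,\eta_4,\eta_5$ so that the other brackets equal their means. The third and fourth then vanish, and the fifth is
\[
2\lan\omega\cdot Y_2\ran=2\lan(\omega-\nu)\cdot(Y_2-Y_1)\ran .
\]
Since $D(Y_2-Y_1)=-\omega\cdot(\omega-\nu)$, Lemma \ref{var} with $J'=\omega$ shows that this is $\sigma^2\kappa$.
\end{proof}

The next lemma describes how $w^2$ is distributed. Let $\pi_t$ be the radial projection onto $S_t$. Choose $Z\in\mcs$ with $DZ=2J\cdot(\nu-\omega)$, which is possible as the right side has mean zero, and put $Y=\hat J+q\hat Z$.

\begin{lemma}\label{mass}
Suppose that $\sup\eps$ is small in terms of $K$. The following hold for $t\ge t_-$.
\begin{enumerate}[1.]
\item If $v\in H^1_{\rm loc}$ and $m_v(t)=\int_{S_t}v^2w^2\,Y\cdot\nabla\rho$, then $m_v(t)\asymp\int_{S_t}v^2w^2$ and
\[
\big|(\sqrt{m_v})'-q\sqrt{m_v}\big|\leq C\eps^2\sqrt{m_v}+C\Big(\int_{S_t}|\nabla v|^2w^2\Big)^{1/2}.
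\]
\item There is $C_1$ such that for $p\in S_t$, $s\geq t$ and $C_1\leq r\leq2C_1$,
\[
C^{-1}e^{\int_t^s(2q-C\eps^2)}\leq w(p)^{-2}\int_{S_s\cap\{d(\pi_tx,p)<r\}}w^2\leq Ce^{\int_t^s(2q+C\eps^2)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|Y|\le C$, $Y\cdot\nabla\rho\geq1/C$ and
\[
w^{-2}\div(w^2Y)=\hat DY+2\nabla\Psi\cdot Y=(2q+O(\eps^2))\,Y\cdot\nabla\rho .
\]
Item 1 follows from $m_v'=\int_{S_t}\div(v^2w^2Y)$. Likewise, the flux of $w^2Y$ through the section at level $s$ of a tube of flow lines of $Y$ has logarithmic derivative $2q+O(\eps^2)$. Along a flow line starting on $S_t$, the point $\pi_tx$ moves a total distance at most $C\int_0^\infty e^{-as}ds=C_0$. Take $C_1=C_0+1$. The set in item 2 lies between the sections of the tubes over $S_t\cap B(p,1)$ and $S_t\cap B(p,3C_1)$. The initial fluxes of these tubes are comparable to $w(p)^2$, because $|\nabla\log w|\le C$.
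\end{proof}

We apply these results to the following solutions of \eqref{ric} with a margin. For a profile $U$ let $\tau$ be as in \eqref{tau}, and put
\[
P=\sigma^{-2}(U-E),\qquad\theta_0=t^{-(\alpha+1)/3},\qquad\theta=(\theta_0^4+P^2)^{1/4}.
\]

\begin{prop}\label{odep}
We have $\ell\asymp L^{(\alpha+1)/3}$, and the ratio converges as $E\to0$ if $\alpha<2$. Let $K'\geq1$, let $A$ be large in terms of $K'$, and let $E$ be small in terms of $A$. Then the equations
\begin{equation}\label{qpm}
\mcr[q]+P=\mp K'\eps^4,\qquad\eps=(q^2+\theta^2)^{1/2},
\end{equation}
have solutions $q=q^\pm$ on $[\tau+A/2,\infty)$ such that:
\begin{enumerate}[1.]
\item $\eps\leq3/A$, and \eqref{adm} holds with $K$ depending only on $U$.
\item For large $t$, $q\leq-\eps/2$ and $\eps$ is bounded away from zero.
\item For $t\leq\tau+5A$, the function $r=1/q$ is comparable to $A$ and
\[
|t-r+\kappa\log r-\tau|\leq CK'/A .
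\]
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{AppB}.

\section{The Asymptotic Behavior of $N_E(H)$ as $E\to0$}

For a profile $U$ and $R\geq0$ let $N(U,E,R)=N_E(H_0-U(\rho-R))$.

Below we translate the functions $q^\pm$, cut them off and interpolate between them, always on intervals of length $A$. As long as $K'\eps^2\le1$, the resulting functions are admissible with a constant which depends only on the profiles. We fix $K'$ so that $\sigma^2K'\eps^4$ dominates the error in Proposition \ref{wkb} for that constant. The constants $C$ in this section do not depend on $A$, $B$, $\delta$, $E$ or $R$. We fix a smooth nondecreasing $\psi_0$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

For $\mathcal V$ bounded, $\Phi=w^{-1}(H_0+\mathcal V)w$ and $u\in H^1(X)$, integration by parts on both sides of $S_{t_0}$ gives
\begin{equation}\label{gsr}
Q(u)+\int\mathcal Vu^2=\mcd(u)+\int_{B_{t_0}}\mathcal Vu^2-\int_{S_{t_0}}(\p_\rho\Psi)u^2+\int_{\rho>t_0}\Big(\big|\nabla\frac uw\big|^2w^2+\Phi u^2\Big),
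\end{equation}
where $\mcd(u)=\int_{B_{t_0}}\big(|\nabla(u/G_o)|^2G_o^2+u^2H_0G_o/G_o\big)$. Both terms of $\mcd(u)$ are nonnegative.

\subsection{Comparison of Two Profiles}

\begin{prop}\label{comp}
Let $U_1,U_2$ be profiles and $0<\delta<1$. There is $E_0>0$ such that if $E_1,E_2<E_0$, $R_1,R_2\geq0$ and
\[
\tau(U_1,E_1)+R_1=\tau,\qquad\tau(U_2,E_2)+R_2=\tau+\delta,
\]
then $N(U_1,E_1,R_1)\leq N(U_2,E_2,R_2)+\delta e^{h\tau}$.
\end{prop}
\begin{proof}
We choose $A$ large, then $B$ large, and then $E_0$ small. Put $\mathcal V_i=E_i-U_i(\rho-R_i)$ and $Q_i(u)=Q(u)+\int\mathcal V_iu^2$. Let $t_0=\tau+2A$. As $E_0\to0$, both $\mathcal V_i$ tend to zero uniformly on $\{\rho\geq t_0-B\}$.

\emph{Step 1: two positive functions.} Let $q^+$ be the solution from Proposition \ref{odep} for $(U_1,E_1)$, translated by $R_1$. Let $q^-$ be that for $(U_2,E_2)$, translated by $R_2$. By item 3 there, $\delta/2\le1/q^+-1/q^-\le2\delta$ on $[\tau+A,\tau+4A]$ if $A$ is large. So $q^--q^+\asymp\delta A^{-2}$ on this interval. Put
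\[
q_1=\psi_0\Big(\frac{t-\tau-A}A\Big)q^+,\qquad q_2=q_1+\psi\,(q^--q^+),\qquad\psi=\psi_0\Big(\frac{t-\tau-3A}A\Big).
\]
Let $w_i$ be the associated functions and $\Phi_i=w_i^{-1}(H_0+\mathcal V_i)w_i$. Then
\begin{equation}\label{w12}
w_1=w_2\ \text{ on }B_{\tau+3A},\qquad|\log(w_2/w_1)|\leq C(\rho-\tau-3A)_+/A .
\end{equation}
By \eqref{qpm} and the choice of $K'$, we have $\Phi_1\geq0$ for $\rho\geq t_0$ and $\Phi_2\leq0$ for $\rho\geq\tau+4A$. On $[t_0,\tau+4A]$,
\[
\mcr[q_2]=(1-\psi)\mcr[q^+]+\psi\mcr[q^-]+\psi'(q^--q^+)+O\big((q^--q^+)^2\big),
\]
and therefore
\begin{equation}\label{gain}
\Phi_2=-\sigma^2\psi'(q^--q^+)+O(A^{-4}),\qquad t_0\le\rho\le\tau+4A .
\end{equation}

\emph{Step 2: extension.} For $u\in H^1(X)$, let $v$ minimize $\int_{\rho>t_0}|\nabla v|^2w_1^2$ among the $H^1_{\rm loc}$ functions equal to $u/w_1$ on $B_{t_0}$. The minimizer exists by orthogonal projection, is linear in $u$, and solves $\div(w_1^2\nabla v)=0$ for $\rho>t_0$. Put $\mce(t)=\int_{\rho>t}|\nabla v|^2w_1^2$ and $\mce=\mce(t_0)$.

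For $t\geq t_0+1$ compare $v$ with $v\circ\pi_t$ on $\{\rho>t\}$. We have $|d\pi_t|\leq e^{-a(\rho-t)}$, and $2|q_1|+C\eps^2\le a$. So Lemma \ref{mass} and interior gradient estimates give, with $p$ running over a maximal $1$-separated subset of $S_t$,
\[
\mce(t+1)\le\mce(t)\leq C\sum_pw_1(p)^2\sup_{S_t\cap B(p,C_1)}|\nabla v|^2\leq C\big(\mce(t-1)-\mce(t+1)\big).
\]
Hence $\mce(t)\leq Ce^{-(t-t_0)/C}\mce$. With \eqref{w12}, this gives for large $A$
\begin{equation}\label{ext}
\int_{\rho>t_0}|\nabla v|^2w_2^2\leq(1+Ce^{-A/C})\mce,\qquad\int_{t_0}^\infty\Big(\int_{S_t}|\nabla v|^2w_2^2\Big)^{1/2}dt\leq C\mce^{1/2}.
\end{equation}
Let $\tilde u=vw_2$, so that $\tilde u=u$ on $B_{t_0}$. By \eqref{ext}, item 1 of Lemma \ref{mass} and item 2 of Proposition \ref{odep}, $\tilde u\in L^2$. Therefore $\tilde u\in H^1(X)$.

\emph{Step 3: the interior.} Cover $B_{t_0-B}$, with bounded multiplicity, by balls of radius $A^{-2}$. Their number is at most $CA^{2n+2}e^{h(t_0-B)}$, and we choose $B$ so that this is at most $\delta e^{h\tau}$. Let $\mathcal F$ consist of the functions $u$ in the negative spectral subspace of $Q_1$ such that $u/G_o$ has mean zero on each of these balls. Then
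\[
\dim\mathcal F\geq N(U_1,E_1,R_1)-\delta e^{h\tau}.
\]
Let $0\neq u\in\mathcal F$ and $m_0=\int_{S_{t_0}}u^2$. Poincar\'e's inequality and integration along rays give
\[
\int_{B_{t_0-B}}u^2\leq CA^{-4}\mcd(u),\qquad\int_{t_0-B<\rho<t_0}u^2\leq Ce^{CB}(m_0+\mcd(u)).
\]
So if $E_0$ is small,
\begin{equation}\label{inner}
\int_{B_{t_0}}(|\mathcal V_1|+|\mathcal V_2|)u^2\leq CA^{-4}(m_0+\mcd(u)).
\end{equation}
By \eqref{gsr} and $\Phi_1\ge0$,
\begin{equation}\label{neg}
\mcd(u)+\mce+\int_{B_{t_0}}\mathcal V_1u^2-\int_{S_{t_0}}(\p_\rho\Psi)u^2\leq Q_1(u)<0 .
\end{equation}
As $|\nabla\Psi|\leq C/A$, we conclude that $\mcd(u)+\mce\leq Cm_0/A$.

\emph{Step 4: the gain.} By this bound, \eqref{ext} and item 1 of Lemma \ref{mass}, we have $\int_{S_t}\tilde u^2\asymp m_0$ for $t_0\leq t\leq\tau+4A$. So \eqref{gain} gives
\[
\int_{\rho>t_0}\Phi_2\tilde u^2\leq\big(CA^{-3}-C^{-1}\delta A^{-2}\big)m_0 .
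\]
Apply \eqref{gsr} to $\tilde u$ and $w_2$, and use \eqref{ext}, \eqref{inner} and \eqref{neg}. We get
\[
Q_2(\tilde u)\leq Q_1(u)+\big(Ce^{-A/C}+CA^{-3}-C^{-1}\delta A^{-2}\big)m_0<0
\]
if $A$ is large in terms of $\delta$. Thus $u\mapsto\tilde u$ maps $\mathcal F$ injectively onto a space on which $Q_2$ is negative definite.
\end{proof}

\subsection{A Lower Bound}

\begin{prop}\label{low}
For every profile and all small $E$, $N(U,E,0)\geq C^{-1}e^{h\tau(U,E)}$.
\end{prop}
\begin{proof}
Fix a large $A$. Continue $q^-$ backwards from $\tau+2A$ as a solution of
\[
q'=-\psi_0\Big(\frac{t-\tau-A}A\Big)\big(q^2+\kappa q^3+P-K'\eps^4\big).
\]
For $t\le\tau+2A$ we have $q\asymp1/A$, and $q$ is constant for $t\leq\tau+A$. Let $t_*=\tau-B$ and cut $q$ off on $[t_*-A,t_*]$. For small $E$, the associated $w$ and $\Phi=w^{-1}(H_0-U+E)w$ satisfy $\Phi\leq0$ for $\rho\geq t_*$, and $\Phi\leq-C^{-1}A^{-2}$ for $t_*\leq\rho\leq\tau$.

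For $p\in S_{t_*}$ let
\[
v_p(x)=\psi_0(\rho-t_*)\,\psi_0\big(2-d(\pi_{t_*}x,p)/C_1\big).
\]
Then $|\nabla v_p|\leq Ce^{-a(\rho-t_*)}$. By item 2 of Lemma \ref{mass}, $v_pw\in H^1$, and the quadratic form of $H_0-U+E$ takes at $v_pw$ the value
\[
\int\big(|\nabla v_p|^2+\Phi v_p^2\big)w^2\leq\big(C-C^{-1}A^{-2}(B-1)\big)w(p)^2 .
\]
Fix $B$ so that this is negative. A maximal $5C_1$-separated set of points $p$ gives functions with disjoint supports, and their number is comparable to $\operatorname{area}S_{t_*}\asymp e^{h\tau}$.
\end{proof}

\subsection{A Fixed Well Translated to Infinity}

\begin{prop}\label{ids}
Let $U$ be a profile. For all but countably many $E>0$, the limit $\mathfrak n(U,E)=\lim_{R\to\infty}N(U,E,R)/\vol B_R$ exists, is finite and does not depend on $o$.
\end{prop}
\begin{proof}
Let $H_R=H_0-U(\rho-R)$. For $B\in\mathbb N$ define a measure on $\mr$ by
\[
\mu_{R,B}(I)=(\vol B_R)^{-1}\operatorname{tr}\big(1_{B_{R+B}}1_I(H_R)1_{B_{R+B}}\big).
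\]
Fix $t$. If $x\in S_{R+t}$ and $d(x,y)$ stays bounded, then $\rho(y)-R=t+b_{\xi(x)}(y)-b_{\xi(x)}(x)+o(1)$ uniformly as $R\to\infty$. By the Feynman--Kac formula, $e^{-sH_R}(x,x)$ is bounded for fixed $s>0$ and equals $\mathsf h_s(x,\xi(x),t)+o(1)$. Here $\mathsf h_s(x,\xi,t)$ is the heat kernel of $H_0-U(t+b_\xi-b_\xi(x))$ at $(x,x)$, which is bounded and continuous on $SM\times\mr$. By \eqref{MK} and dominated convergence,
\[
\int e^{-s\lambda}d\mu_{R,B}(\lambda)\longrightarrow\int_{-\infty}^Bhe^{ht}\int\mathsf h_s(\cdot,t)\,dm_\infty\,dt .
\]
The supports are uniformly bounded below. So by the continuity theorem for Laplace transforms, $\mu_{R,B}((-\infty,-E))$ converges, for all $B$ and all $E$ outside a countable set, to a finite limit independent of $o$.

Let $u$ be a normalized eigenfunction of $H_R$ with eigenvalue below $-E$. Let $\chi(\rho)$ increase linearly from $0$ at $R+B/2$ to $1$ at $R+B$. If $U\le E/2$ on $[B/2,\infty)$, then $\frac E2\|\chi u\|^2\leq\|u\nabla\chi\|^2\le4B^{-2}$. Therefore
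\[
\Big(1-\frac8{EB^2}\Big)\frac{N(U,E,R)}{\vol B_R}\leq\mu_{R,B}((-\infty,-E))\leq\frac{N(U,E,R)}{\vol B_R}.
\]
Let $R\to\infty$ and then $B\to\infty$.
\end{proof}

\subsection{The Proofs of Theorem \ref{main} and Corollary \ref{cor}}
Fix a reference profile $U_1$. Given a profile $U$, let $\mathfrak c_-$ and $\mathfrak c_+$ be the lower and upper limits of $N(U,E,0)/\vol B_{\tau(U,E)}$ as $E\to0$. Let $0<\delta<1$, and fix a sufficiently small $E_1$ for which $\mathfrak n(U_1,E_1)$ exists. Put $\mathfrak b(E_1)=\mathfrak n(U_1,E_1)e^{-h\tau(U_1,E_1)}$.

Apply Proposition \ref{comp} in both directions to $(U,E,0)$ and $(U_1,E_1,R)$, with $R=\tau(U,E)-\tau(U_1,E_1)\mp\delta$. As $E\to0$ we have $R\to\infty$, so Proposition \ref{ids} and \eqref{MK} give
\[
e^{-h\delta}\mathfrak b(E_1)-C\delta\leq\mathfrak c_-\leq\mathfrak c_+\leq e^{h\delta}\mathfrak b(E_1)+C\delta .
\]
In particular $\mathfrak c_+<\infty$. Since $\delta$ is arbitrary, $\mathfrak c_-=\mathfrak c_+=\lim_{E_1\to0}\mathfrak b(E_1)$, where $E_1$ avoids a countable set. We call this limit $\mathfrak c$. It depends neither on $U$ nor on $o$, and it is positive by Proposition \ref{low}. Since $\vol B_\tau\sim\ell^{h\kappa}\vol B_L$, this proves \eqref{weyl} for $V=-U(\rho)$.

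If $V=-U(\rho)+o(\rho^{-\alpha-1})$, there are profiles $U_\pm$, equal to $U(t\mp\delta)$ for large $t$, such that $-U_+(\rho)\leq V\leq-U_-(\rho)$. For small $E$ we have $\tau(U_\pm,E)=\tau(U,E)\pm\delta$. Theorem \ref{main} follows from the min-max principle as $\delta\to0$.

Item 1 of Corollary \ref{cor} follows from \eqref{MK}, Proposition \ref{odep} and the estimate of $L$ at the start of Appendix \ref{AppB}. In item 2, $f=t^{1/2}K_{i\mu}(E^{1/2}t/\sigma)$, so $L=\sigma zE^{-1/2}$, and $\ell/L$ is constant by scaling. In item 3, if $c_N>1/4$ then $U$ is a profile, by the classical logarithmic refinements of Kneser's oscillation test \cite[Ch.~XI]{Ha}. If $c_N\leq1/4$, take $\eps=1/t$ and, for large $t$, $q=\frac12\sum_{j\leq N+1}\mcg_j^{1/2}$. Then
\[
-\mcr[q]=\tfrac14\sum_{j\leq N+1}\mcg_j+O(t^{-3}),
\]
so $Hw\geq0$ outside some ball $B_{t_0}$. By \eqref{gsr}, the form of $H$ is bounded below by a Robin form on $B_{t_0}$, which has finitely many negative eigenvalues. \qed

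\subsection{The Proof of Theorem \ref{anom}}
On a rank one symmetric space, $\div\nu=h$ and $\lambda_0=h^2/4$. By \eqref{uniq}, $k$ is a multiple of $e^{-hb/2}$. So $D\nu=0$ and $\omega=\nu$, which gives $\sigma=1$ and $\kappa=0$.

Now let $g_0$ be a hyperbolic metric on a closed surface, and let $D,k,\nu,\rho$ refer to $g_0$. Let $g_t=(1+tu)g_0$. The class $\mcs$ is the same for $g_t$ and $g_0$, since bi-Lipschitz metrics have comparable Gromov products up to additive constants. Fix a small $\beta$. Let $\mcb_0$ be the Banach space of equivariant families of functions with
\[
\|F_\xi\|_{L^4(B(x,1))}\leq C,\qquad\|F_\xi-F_{\xi'}\|_{L^4(B(x,1))}\leq Ce^{-\beta(\xi|\xi')_x}.
\]
Let $\mcb_1$ be the analogous space of closed one-forms, with $W^{1,4}\subset C^0$ in place of $L^4$.

The map $D:\mcb_1\to\mcb_0$ has kernel $\mr\nu$, by elliptic regularity and Lemma \ref{var}. Its range is $\{\lan F\ran=0\}$. Indeed, given $F\in\mcb_0$, let $F_1=-\int\psi_0(2-d(\cdot,y))\Theta(\cdot,y)F(y)k(y)^2dy$. Then $\nabla F_1\in\mcb_1$ and $F-D\nabla F_1\in\mcs_\beta$, so Proposition \ref{cellp} applies.

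Consider the following system for $(\zeta,\eta,\lambda)\in\mcb_1\times\mcb_1\times\mr$:
\begin{equation}\label{sys}
D\zeta+|\zeta|^2+\lambda(1+tu)=\tfrac14,\qquad D\eta+2\zeta\cdot\eta=0,\qquad\lan\eta\cdot\nu\ran=1 .
\end{equation}
At $t=0$ it has the solution $(0,\nu,\frac14)$. The linearization there is
\[
(\zeta,\eta,\lambda)\longmapsto(D\zeta+\lambda,\ D\eta+2\zeta\cdot\nu,\ \lan\eta\cdot\nu\ran),
\]
which is bijective by the preceding paragraph. The implicit function theorem gives a smooth curve of solutions $(\zeta_t,\eta_t,\lambda(t))$ with
\begin{equation}\label{weak}
\big\|\p_t\eta_t|_{t=0}\big\|_\infty\leq C\|u\|_{L^4(M)},
\end{equation}
where $C$ does not depend on $u$. By elliptic regularity $\zeta_t,\eta_t\in\mcs$.

Define $k'$ by $d\log(k'/k)=\zeta_t$. By conformal invariance in dimension two, \eqref{sys} says that $\Delta_{g_t}k'=\lambda(t)k'$ and that $k'^2\eta_t$ is coclosed for $g_t$. Since $k'>0$, we have $\lambda(t)\leq\lambda_0(g_t)$. Choose $\hat k>0$ on $X$ with $d\log\hat k\simeq d\log k'$. As $\eta_t\cdot\nu>0$ for small $t$, the proof of \eqref{mass1} gives $\int_{S_r}\hat k^2\asymp1$. The $g_t$-Rayleigh quotients of $e^{-\rho/T}\hat k$ then tend to $\lambda(t)$ as $T\to\infty$. Hence $\lambda(t)=\lambda_0(g_t)$. By \eqref{uniq}, $k'$ is the Martin kernel of $g_t$, and so $\eta_t$ is a multiple of the form $\omega$ of $g_t$.

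For $1\ne\gamma\in\Gamma$ with repelling fixed point $\xi$, let $\operatorname{per}_t(\gamma)=\int_x^{\gamma x}(\eta_t)_\xi$. Let $l_t(\gamma)$ be the length of the corresponding closed geodesic of $g_t$. If $\kappa=0$ for $g_t$, then by Lemma \ref{var} the forms $\omega$ and $\nu$ of $g_t$ have the same periods. In that case $\operatorname{per}_t(\gamma)/l_t(\gamma)$ does not depend on $\gamma$. But by \eqref{weak} and the first variation of length,
\[
\p_t\log\frac{\operatorname{per}_t(\gamma)}{l_t(\gamma)}\Big|_{t=0}=O(\|u\|_{L^4})-\frac1{2l_0(\gamma)}\int_\gamma u ,
\]
where the integral is over the closed geodesic of $g_0$. Take two distinct closed geodesics. Choose $0\le u\le1$ equal to $1$ on the first and supported in a thin neighborhood of it, so that $\|u\|_{L^4}$ and the mean of $u$ over the second are small. The two ratios agree at $t=0$ and have different derivatives there. So $\kappa>0$ for small $t\neq0$. \qed

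\appendix

\section{The Proof of Proposition \ref{green}}\label{AppA}

\emph{Step 1: the bound \eqref{G1}.} This is the argument of Gou\"ezel \cite{Go}. Let $G_E$ be the kernel of $(H_0+E)^{-1}$, $0<E\le1$. Fix $r_0$ small compared with the injectivity radius of $M$, and let $\mathsf g_E=\max_{S_{r_0}}G_E(o,\cdot)$. Put $|\gamma|=\rho(\gamma o)$, $F(1)=1$, and $F(\gamma)=G_E(o,\gamma o)/\mathsf g_E$ otherwise. By Harnack's inequality, $G_E(o,\cdot)\geq C^{-1}F(\gamma)G_E(\gamma o,\cdot)$ on $\gamma S_{r_0}$. By the maximum principle this holds outside $\gamma B_{r_0}$. Hence $F(\gamma\gamma')\geq C^{-1}F(\gamma)F(\gamma')$, uniformly in $E$.

No point of the compact space $X\cup\p X$ is fixed by all of $\Gamma$. So there is a finite subset of $\Gamma$ such that, for any $\gamma,\gamma'$, one of its elements $\gamma_0$ satisfies $(\gamma^{-1}o|\gamma_0\gamma'o)_o\leq C$. Then $|\gamma\gamma_0\gamma'|=|\gamma|+|\gamma'|+O(1)$, and $\gamma o$ is at bounded distance from $[o,\gamma\gamma_0\gamma'o]$. Thus $\gamma\gamma_0\gamma'$ and $\lfloor|\gamma|\rfloor$ determine $(\gamma,\gamma')$ up to boundedly many choices. For $\Sigma_j=\sum_{j\leq|\gamma|<j+1}F(\gamma)^2$ we obtain $\Sigma_i\Sigma_j\leq C\sup_l\Sigma_l$. The supremum is finite, since $G_E(o,\cdot)$ is square integrable at infinity. So $\Sigma_j\leq C$, uniformly in $E$.

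Suppose that $\mathsf g_E\to\infty$. Then $H_0$ is critical, so it has a unique positive solution $\varphi$ up to a factor \cite[Ch.~4]{Pi}, and $G_E(o,\cdot)/\mathsf g_E$ converges to such a solution. By uniqueness, $\gamma\mapsto\varphi(\gamma o)/\varphi(o)$ is a homomorphism. It is trivial because $F(\gamma)=F(\gamma^{-1})$. This contradicts $\Sigma_j\leq C$. So $G$ is finite, and \eqref{G1} follows from Harnack's inequality.

\emph{Step 2: a weak Hardy inequality.} The hyperbolic group $\Gamma$ has the rapid decay property \cite{Jo,dH}: convolution by a function $F$ supported in $\{|\gamma|\leq R\}$ has norm at most $C(1+R)^C\|F\|_{\ell^2}$ on $\ell^2(\Gamma)$. By \eqref{G1} and Harnack's inequality, and Schur's test near the diagonal, $\|1_{B_R}G_E1_{B_R}\|\leq C(1+R)^C$. Letting $E\to0$ we get $\int_{B_R}u^2\leq C(1+R)^CQ(u)$, and so
\begin{equation}\label{hardy}
\int e^{-a\rho}u^2\leq CQ(u).
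\end{equation}
By cocompactness this holds uniformly when $\rho$ is the distance from any point $p$, as it will be from now on.

Let $\vartheta$ be the angle at $p$ with a unit vector $v$, so that $|\nabla\vartheta|\leq Ce^{-a\rho}$ for $\rho\geq1/2$. Call a function $z$ on a cone \emph{tempered} if the integral of $z^2$ over $\{R<\rho<2R\}$ is $O(R)$ as $R\to\infty$. If $z\geq0$ is a tempered subsolution and $\chi$ is a bounded Lipschitz function supported inside the cone, then
\begin{equation}\label{cacc}
\int e^{-a\rho}\chi^2z^2\leq C\int|\nabla\chi|^2z^2 .
\end{equation}
For compactly supported $\chi$ this follows from \eqref{hardy} and $Q(\chi z)\leq\int|\nabla\chi|^2z^2$. A further cutoff on $\{R<\rho<2R\}$ costs $O(1/R)$.

\emph{Step 3: a boundary Harnack inequality.} Let $u,u'$ be positive solutions in $\{\vartheta<\pi/2\}$, equal to $1$ at $\exp_pv$, with $u$ tempered. We claim that
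\begin{equation}\label{bhp}
u\leq Cu'\quad\text{on }\{\vartheta\leq\pi/4,\ \rho\geq1\},
\end{equation}
with a uniform constant. We adapt the box argument of Bass and Burdzy \cite{BB}. By Harnack's inequality, $|\log u|+|\log u'|\leq C(1+\rho)$ on $\{\vartheta\leq3\pi/8,\rho\geq1/2\}$. Put $I_z(s)=\int_{\vartheta<s,\,\rho>1}e^{-a\rho}z^2$. For $\pi/3\leq s<s+\delta\leq3\pi/8$ and $R\ge1$, \eqref{cacc} gives
\[
I_u(s)\leq C\delta^{-2}\big(e^{CR}+e^{-aR}I_u(s+\delta)\big).
\]
Choosing $R$ suitably, $I_u(s)\leq C\delta^{-C}+\frac12I_u(s+\delta)$. We iterate this, with the increments $\delta$ forming a geometric sequence of ratio close to $1$. As $I_u(3\pi/8)$ is finite, we get $I_u(\pi/3)\leq C$.

Let $s_j=\frac\pi4+\frac\pi{12j}$, and let $M_j$ be the supremum of $u/u'$ on $\{\vartheta\leq s_j,\,1\leq\rho\leq j\}$. On $\{\vartheta<s_j\}$, the function $z=(u-M_ju')_+1_{\rho>1}$ is a tempered subsolution which vanishes for $\rho\leq j$. So \eqref{cacc} gives $I_z(s)\leq C\delta^{-2}e^{-aj}I_z(s+\delta)$ for $\pi/4\le s<s+\delta\le s_j$. Using this $j$ times with $\delta=(s_j-s_{j+1})/(2j)$, we get
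\[
I_z\big(\tfrac12(s_j+s_{j+1})\big)\leq C(Cj^6e^{-aj})^j .
\]
For large $j$ the local maximum estimate then gives $z\leq Ce^{-aj^2/4}$ on $\{\vartheta\leq s_{j+1},\,j\leq\rho\leq j+1\}$. Dividing by $u'\ge e^{-Cj}$, we find $M_{j+1}\leq M_j+Ce^{-j}$. This proves \eqref{bhp}.

\emph{Step 4: the bound \eqref{cross}.} By triangle comparison the cones $\Omega_t$ are nested. Moreover, there is $t_1$ such that $\Omega_{t+t_1}$ lies in the set in \eqref{bhp} for $p=\mathsf c(t)$, $v=\mathsf c'(t)$. The functions $u=G(x,\cdot)$ and $u'=G(x',\cdot)$ are positive solutions in $\Omega_0$, and they are tempered by \eqref{G1}. Let $\underline M_j$ and $\overline M_j$ be the infimum and supremum of $u/u'$ on $\Omega_{jt_1}$. By \eqref{bhp} in both directions, $\overline M_1\leq C\underline M_1$. The same argument for $u-\underline M_ju'$ and $u'$ on $\Omega_{jt_1}$ gives
\[
\overline M_{j+1}-\underline M_j\leq C(\underline M_{j+1}-\underline M_j).
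\]
Therefore $\overline M_{j+1}-\underline M_{j+1}\leq(1-C^{-1})(\overline M_j-\underline M_j)$, and \eqref{cross} follows. \qed

\section{The Proof of Proposition \ref{odep}}\label{AppB}

Take $f>0$ on $(L,\infty)$, and put $q_0=f'/f$ and $\Lambda=L^{(\alpha+1)/3}$. Let $T$ be the largest solution of $U(T)=E$, so that $T\sim(c/E)^{1/\alpha}$. Since $f$ is convex and decreasing beyond $T$, we have $L<T$. If $\alpha<2$, then $P\asymp(T-t)\theta_0(T)^3$ on $[T/2,T]$, and Sturm comparison gives $T-L\leq C\Lambda$. In particular $L\sim T$ in this case. For every $\alpha$ it follows that $|P|\leq C\Lambda^{-2}$ for $|t-L|\leq\Lambda/2$. On $[L/2,\infty)$ we have $\sup\theta\to0$ as $E\to0$, and
\begin{equation}\label{symb}
|P^{(j)}|\leq C\theta_0^{j+2},\qquad|\theta^{(j)}|\leq C\theta^{j+1},\qquad1\leq j\leq3 .
\end{equation}

\emph{Step 1: the linear equation.} Fix a small $\varsigma>0$ and let $t_1=L+\varsigma\Lambda$. We claim that for $t_1\leq t\leq s$,
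\begin{equation}\label{decay}
|q_0(t)|\leq C_\varsigma\theta(t),\qquad(\theta f)(s)\leq C_\varsigma(\theta f)(t)\exp\Big(-C^{-1}\int_t^s\theta\Big).
\end{equation}
Since $1/\theta$ is Lipschitz, $q_0$ is finite on an interval of radius $1/(C_\varsigma\theta(t))$ about $t$, and $q_0'=-q_0^2+O(\theta(t)^2)$ there. This gives the first bound. It also gives the second on intervals over which $\int\theta$ is bounded. For a large constant $C_2$, only the following two ranges remain.

For $t\geq T+C_2/\theta_0(T)$, the ratio $\theta_0^2/|P|$ is small, and hence so is $|\theta'|/\theta^2$. Also $q_0\leq-|P|^{1/2}$, because $q_0<0$, $q_0'=|P|-q_0^2$ and $|P|$ is increasing. So $(\log\theta f)'\leq-\theta/2$.

If $\alpha=2$ there is also the range $C_2L\leq t\leq T/C_2$, where $\theta\asymp1/t$. Oscillation forces $c\geq\sigma^2/4$, so $t^2P\geq1/5$ on $[L,T/C_2]$. Then $y=tq_0$ satisfies $ty'\leq y-y^2-1/5$. Hence $y\leq4/5$ in our range, and $t^{-4/5}f$ is nonincreasing there. This proves \eqref{decay}.

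In particular $\int_t^\infty\theta^3f^2\leq C_\varsigma\theta^2f^2$. Near $L$, the ratios $f'(t)/f'(L)$ and $f(t)/((t-L)f'(L))$ are $1+O((t-L)^2/\Lambda^2)$. So \eqref{ell} gives
\begin{equation}\label{ell2}
f'(L)^{-2}\int_{t_1}^\infty q_0^3f^2=\log\frac\ell{\varsigma\Lambda}+O(\varsigma^2).
\end{equation}
For one fixed $\varsigma$ the left side is bounded, and so $\ell\asymp\Lambda$.

If $\alpha<2$, subsequential limits of $f(L+\Lambda s)/(\Lambda f'(L))$ solve $y''=(c\alpha\sigma^{-2}s-s_0)y$ for some $s_0$, with $y(0)=0$ and $y'(0)=1$. They are positive for $s>0$, and they decay by \eqref{decay}. This determines $s_0$ and $y$ in terms of the Airy function. The tails of the integral in \eqref{ell} are uniformly small by \eqref{decay}, so $\ell/\Lambda$ converges.

\emph{Step 2: the region $t\geq t_1$.} Write either equation \eqref{qpm} as $\mathcal N[q]=0$, where $\mathcal N[q]=\mcr[q]+P\pm K'\eps^4$. Let $y=C_3f^{-2}\int_t^\infty\theta^3f^2$, so that $y'+2q_0y=-C_3\theta^3$ and $y=O_\varsigma(C_3\theta^2)$. If $C_3$ is large and $E$ is then small,
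\[
\mathcal N[q_0+y]<0<\mathcal N[q_0-y].
\]
So the solution with $q(j)=q_0(j)$ stays between $q_0-y$ and $q_0+y$ on $[t_1,j]$. Letting $j\to\infty$ along a subsequence, we obtain a solution with $q-q_0=O_\varsigma(\theta^2)$ on $[t_1,\infty)$. The same solution serves for any smaller $\varsigma$ once $E$ is small enough. Item 2 follows, because $-q_0$ and $\theta$ both tend to $E^{1/2}/\sigma$.

Next, $(f^2(q-q_0))'=-(\kappa q_0^3+O(\theta^4))f^2$, with a constant depending on $\varsigma$ and $K'$. Put $r=1/q$ and $r_0=1/q_0$. Integrating from $t_1$ to $\infty$ and using \eqref{ell2}, we find that
\[
z=r-r_0-\kappa\log(r/\ell)\qquad\text{satisfies}\qquad z(t_1)=O(\varsigma)+o(1).
\]
Here and below, $o(1)$ refers to $E\to0$ with the other parameters fixed.

\emph{Step 3: the region $t\leq t_1$.} The function $r_0$ is smooth across $L$, with $r_0'=1+Pr_0^2$ and $r_0=t-L+O(|t-L|^3/\Lambda^2)$. Equation \eqref{qpm} reads
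\[
r'=1+Pr^2+\kappa/r+O(K'/r^2).
\]
So $1/2\leq r'\leq2$ as we continue $r$ backwards until $r=A/4$, and this happens within a distance $3\varsigma\Lambda$. On that interval,
\[
z'=P(r+r_0)\big(z+\kappa\log(r/\ell)\big)+O(|P|r+K'/r^2).
\]
The integral of $|P|(r+|r_0|)(1+|\log(r/\ell)|)$ over the interval is $O(\varsigma)$, and that of $r^{-2}$ is $O(1/A)$. Gronwall's inequality gives $z=O(\varsigma+K'/A)+o(1)$. Where $r\leq20A$ we therefore have $r_0=O(A+\log\Lambda)$, and so $r_0=t-L+o(1)$. Hence
\[
t-r+\kappa\log r=L+\kappa\log\ell+O(\varsigma+K'/A)+o(1)
\]
there. Taking $\varsigma=1/A$, we see that the solution exists on $[\tau+A/2,\infty)$, that $\eps\leq3/A$, and that item 3 holds.

Finally, $\eps\geq\theta_0\geq1/t$, and $K'\eps^2\leq1$ for large $A$. Differentiating \eqref{qpm} and using \eqref{symb} gives \eqref{adm} with a constant independent of $K'$, $A$ and $E$. \qed

\begin{thebibliography}{99}
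\bibitem{ABL} L. Addario-Berry, N. Broutin and G. Lugosi, \emph{Effective resistance of random trees}, Ann. Appl. Probab. 19 (2009).
\bibitem{AK} K. Akutagawa and H. Kumura, \emph{Geometric relative Hardy inequalities and the discrete spectrum of Schr\"odinger operators on manifolds}, Calc. Var. Partial Differential Equations 48 (2013).
\bibitem{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987).
\bibitem{BB} R. Bass and K. Burdzy, \emph{A boundary Harnack principle in twisted H\"older domains}, Ann. of Math. 134 (1991).
\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{BGG} E. Berchio, D. Ganguly and G. Grillo, \emph{Sharp Poincar\'e--Hardy and Poincar\'e--Rellich inequalities on the hyperbolic space}, J. Funct. Anal. 272 (2017).
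\bibitem{CHL} D. Chen, Y. Hu and S. Lin, \emph{Resistance growth of branching random networks}, arXiv:1801.05043.
\bibitem{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969).
\bibitem{Go} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014).
\bibitem{dH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris 307 (1988).
\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.
\bibitem{HM} A. Hassell and S. Marshall, \emph{Eigenvalues of Schr\"odinger operators with potential asymptotically homogeneous of degree $-2$}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{He} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993).
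\bibitem{Jo} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{KS} W. Kirsch and B. Simon, \emph{Corrections to the classical behavior of the number of bound states of Schr\"odinger operators}, Ann. Physics 183 (1988).
\bibitem{Kn} G. Knieper, \emph{Spherical means on compact Riemannian manifolds of negative curvature}, Differential Geom. Appl. 4 (1994).
\bibitem{LL} F. Ledrappier and S. Lim, \emph{Local limit theorem in negative curvature}, Duke Math. J. 170 (2021); arXiv:1503.04156.
\bibitem{Ma} G. A. Margulis, \emph{Applications of ergodic theory to the investigation of manifolds of negative curvature}, Funct. Anal. Appl. 3 (1969).
\bibitem{Nu} R. Nussbaum, \emph{Eigenvectors of nonlinear positive operators and the linear Krein--Rutman theorem}, Lecture Notes in Math. 886, Springer, 1981.
\bibitem{Pi} R. Pinsky, \emph{Positive Harmonic Functions and Diffusion}, Cambridge Univ. Press, 1995.
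\bibitem{SW} A. S\'a Barreto and Y. Wang, \emph{The distribution of negative eigenvalues of Schr\"odinger operators on asymptotically hyperbolic manifolds}, arXiv:2501.12606.
\bibitem{Sch} K. M. Schmidt, \emph{Critical coupling constants and eigenvalue asymptotics of perturbed periodic Sturm--Liouville operators}, Comm. Math. Phys. 211 (2000).
\bibitem{SS} A. V. Sobolev and M. Solomyak, \emph{Schr\"odinger operator on homogeneous metric trees: spectrum in gaps}, arXiv:math/0109016.
\end{thebibliography}
\end{document}
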